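\documentclass[a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[round]{natbib}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\usepackage{tikz-cd}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\sTm}{\mathrm{Tm}}
\newcommand{\sPb}{\mathrm{Pb}}
\newcommand{\sPi}{\mathrm{Pi}}
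\newcommand{\sAr}{\mathrm{Ar}}
\newcommand{\gen}[1]{\langle #1 \rangle}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Lcc}{Lcc}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Psh}{Psh}
\DeclareMathOperator{\Sec}{Sec}
\DeclareMathOperator{\Cl}{Cl}

\begin{document}

\title{A Higman embedding theorem for locally cartesian closed $\infty$-categories and dependent type theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Intensional type theory is the internal language of locally cartesian closed (lcc) $\infty$-categories.
  However, a context has finite length, whereas a higher categorical structure usually involves infinitely many coherence cells.
  This paper shows that the gap closes once auxiliary types are allowed:
  The free lcc $\infty$-category on one object has a single slice into which every recursively presented lcc $\infty$-category embeds by a fully faithful lcc functor.
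  Thus one base type and one axiom conservatively contain every recursively axiomatized theory, with all of its coherences.
  Conversely, a finitely generated lcc $\infty$-category with such an embedding is recursively presented.
  We also show that the spaces of closed terms over one base type are exactly the recursively enumerable homotopy types.

  The proof encodes a coherent diagram by the sections of one type family over a system of subtypes.
  An Artin gluing shows that the encoding changes no mapping space.
\end{abstract}

\section{Introduction}

In the ``gros'' semantics of \citet{bidlingmaier}, whole locally cartesian closed (lcc) categories play the role of contexts of extensional type theory, and a variable of type $\sigma$ is adjoined by slicing over $\sigma$.
Few of these contexts can be written down.
Those that can are obtained by
\begin{itemize}
  \item taking the free lcc category on finitely many base types; and
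  \item adjoining finitely many variables, which amounts to a single slice.
\end{itemize}
We call them \emph{finitely presented}.
The subject of this paper is how much of the category of all lcc categories can be seen from the finitely presented ones.

The question is most interesting for intensional type theory, whose semantics is given by lcc $\infty$-categories.
Here the mismatch between strict substitution and weak categorical structure has recently been resolved:
As conjectured by \citet{kapulkin-lumsdaine}, theories with $\mathbf{\Sigma}$-types, identity types and extensional $\mathbf{\Pi}$-types have the same homotopy theory as lcc $\infty$-categories \citep{nguyen-uemura,cherradi,petrowitsch}.

However, a second coherence problem remains.
A homotopy coherent diagram, an $E_\infty$-algebra or an $\infty$-category consists of cells of every dimension.
The corresponding theory has an infinite list of constants of ever more complicated types, and such a list is not a context.
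The best known instance is Voevodsky's problem of defining semisimplicial types.
It has led to type theories with new forms of judgement \citep{two-level,riehl-shulman,displayed}, and the internal language theorem does not say whether finitely many ordinary axioms could do the same work.

We show that they can, for all recursively axiomatized theories at once.
Call a fully faithful lcc functor an \emph{embedding}, and let $\cF$ be the free lcc $\infty$-category on one object.
Our main result (Theorems \ref{th:universal} and \ref{th:characterization}) is the following.
\begin{quote}
  \itshape
  There is an object $\sigma$ of $\cF$ such that every recursively presented lcc $\infty$-category embeds into $\cF_{/\sigma}$.
  An lcc $\infty$-category generated by finitely many objects embeds into a finitely presented one if and only if it is recursively presented.
\end{quote}
Full faithfulness is a strong form of conservativity.
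An old type acquires no new terms, no new identifications of terms, no new identifications of identifications, and so on.
We obtain the following further results.
\begin{itemize}
  \item
    Over an arbitrary base, which may for example satisfy excluded middle, every recursively presented extension embeds into a finitely presented extension (Corollary \ref{cor:relative}).
  \item
    A homotopy type is the space of points of an object of $\cF$ if and only if it is presented by a recursively enumerable simplicial set (Theorem \ref{th:spaces}).
  \item
    There is a universal finite context also for ordinary lcc categories, i.e.\@ for extensional type theory (Theorem \ref{th:ordinary}).
  \item
    Martin-L\"of type theory with function extensionality and one base type, but without universes or natural numbers, has a context of length one which conservatively contains every recursively enumerable theory (Theorem \ref{th:syntax}).
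    Examples are homotopy type theory and the fibrant fragment of two-level type theory.
\end{itemize}
Only the last item uses the internal language theorem.

The obvious attempt at embedding a recursively presented $\cT$ is to postulate a type $N$ of G\"odel numbers for its objects, a family $X$ over $N$, and a functorial action of coded morphisms on $X$.
But functoriality is itself an infinite tower of coherences, so this gains nothing.
We therefore do not postulate the action at all.
We first present $\cT$ by a preorder $(\NN, \preceq)$ with marked diagrams.
We then postulate a type $B$, a family $Z$ over $B$ and a relation $R$ between $N$ and $B$ such that $R(q, b)$ implies $R(p, b)$ whenever $p \preceq q$, and we \emph{define}
\begin{equation}
  \label{eq:encoding}
  X(p) = \mathbf{\Pi}_{b : B} \, (R(p, b) \rightarrow Z(b)).
\end{equation}
Subobjects of $B$ form a poset, so restriction of sections makes $X$ a fully coherent diagram.
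That $X$ sends the marked diagrams to terminal objects, pullbacks and dependent products is a property, which can be stated by three axioms quantifying over $N$.

At first sight these axioms seem much too strong.
In the $\infty$-category of spaces, every map in a diagram of the form \eqref{eq:encoding} is a product projection.
The point is that in presheaves on a suitable category of variable contexts, \emph{every} diagram of constant presheaves has this form.
We carry out this observation in an Artin gluing over the generic model of our axioms, and this yields full faithfulness.

The statement of our theorem is modelled on that of \citet{higman} for groups.
Its counterpart in first-order logic is finite axiomatizability with additional predicates \citep{kleene,craig-vaught}, and the use of G\"odel numbers comes from there.
For ordinary lcc categories, the closest result that we know is the undecidability of equality in the free lcc category on one object, which \citet{undecidability} prove by encoding combinatory logic in a context.

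The closest work on infinite coherence is that of \citet{aberle}, who defines semisimplicial types and $\infty$-semicategories in homotopy type theory with a parametricity axiom due to Lord, and who reports related constructions by Buchholtz.
Those definitions live inside the universes of the theory, which ours do not.
On the other hand, they treat particular structures, and the axiom refutes excluded middle and hence is not conservative.
Deriving coherence from sections over shapes or propositions is an idea found there and in \citet{riehl-shulman}.
Proving full faithfulness by gluing along a nerve functor goes back to \citet{lafont}; see \citet{gratzer-sterling} for lcc categories.
That exponentiation by a presheaf of variables is context extension is familiar from the semantics of variable binding \citep{fiore-plotkin-turi,hofmann}.

In Section \ref{sec:recursive} we define recursive presentations by means of sketches and reduce them to preorders.
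In Section \ref{sec:finite} we construct the finitely presented lcc $\infty$-category that classifies the data in \eqref{eq:encoding}.
Section \ref{sec:gluing} sets up the gluing construction, and Section \ref{sec:embedding} proves the embedding theorem.
Section \ref{sec:applications} draws the consequences for type theory.

\section{Recursively presented lcc $\infty$-categories}
\label{sec:recursive}

By an $\infty$-category we mean a quasi-category \citep{htt}, and we identify categories and preorders with their nerves.
An $\infty$-category is \emph{lcc} if it has finite limits and all pullback functors $f^*$ have right adjoints $\Pi_f$.
We write $\Lcc(\cC, \cE)$ for the space of functors that preserve this structure.
We freely use that slices of lcc $\infty$-categories and of lcc functors are lcc, that pullback functors are lcc, and that the Yoneda embedding $y : \cC \rightarrow \Psh(\cC)$ of a small lcc $\infty$-category is lcc.
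The target $\cE$ in a universal property is allowed to be large.

The sketches below are the simplicial version of those of \citet{bidlingmaier}; see also \citet{bidlingmaier-thesis}.

\begin{definition}
  The \emph{lcc shapes} are the one-element poset $\sTm$ and the posets
  \[
    \sPb =
    \begin{tikzcd}
      e \arrow[r] \arrow[d] & d \arrow[d] \\
      a \arrow[r, "f"] & c
    \end{tikzcd}
    \qquad\qquad
    \sPi =
    \begin{tikzcd}
      e \arrow[rr] \arrow[d] & & d \arrow[d] \\
      b \arrow[r] & a \arrow[r, "f"] & c.
    \end{tikzcd}
  \]
  We call $\sPb \subseteq \sPi$ the outer square.
  The \emph{input} $I^\circ \subseteq I$ of these shapes is the subposet on $\emptyset$, $\{a, c, d\}$ and $\{a, b, c\}$, respectively.
  A diagram of shape $\sTm$ or $\sPb$ is \emph{universal} if it is a terminal object or a pullback square.
  A diagram of shape $\sPi$ is universal if its outer square is a pullback and $e \rightarrow b$ exhibits $d$ as $\Pi_f(b)$.
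\end{definition}

For $x : I^\circ \rightarrow \cC$, let $Q_I(x)$ be the fibre of $\Fun(I, \cC) \rightarrow \Fun(I^\circ, \cC)$ over $x$.
If $I = \sPi$, we keep only the full subcategory of diagrams whose outer square is a pullback.
The nerve of $\sPi$ is the union of $\sPb$ and the $3$-simplex $ebac$ along the triangle $eac$.
Hence, if $\cC$ has pullbacks, $Q_\sPi(x)$ is equivalent to $\cC_{/b} \times_{\cC_{/a}} \cC_{/c}$, which is the comma $\infty$-category of $f^*$ over $b$.
In all three cases, then, the universal diagrams with input $x$ are the terminal objects of $Q_I(x)$, and $\cC$ is lcc if and only if these always exist.

\begin{definition}
  A \emph{sketch} $S$ is a small simplicial set with a set of \emph{marked} diagrams $I \rightarrow S$ for each lcc shape $I$, such that outer squares of marked diagrams are marked.
  Morphisms of sketches preserve markings.
  A \emph{model} of $S$ in an lcc $\infty$-category $\cE$ is a map $S \rightarrow \cE$ that sends marked diagrams to universal ones.
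  The models form a union of components $\Mod(S, \cE)$ of the core of $\Fun(S, \cE)$.

  An lcc $\infty$-category $\gen{S}$ is \emph{presented} by $S$ if it has a model $S \rightarrow \gen{S}$ which induces an equivalence $\Lcc(\gen{S}, \cE) \simeq \Mod(S, \cE)$ for all lcc $\cE$.
\end{definition}

A sketch can demand that an edge $\Delta^1 \rightarrow S$ become invertible.
For this we mark its composite with the map $\sPb \rightarrow \Delta^1$ which sends $e$ to $0$ and everything else to $1$.
We refer to this as \emph{inverting} the edge.

\begin{definition}
  A simplicial set is \emph{recursively enumerable (r.e.)} if its simplices are given by an r.e.\@ set of codes modulo an r.e.\@ equivalence relation, such that dimensions, faces and degeneracies are computable on codes.
  A sketch is r.e.\@ if moreover the tuples of codes that describe marked diagrams form an r.e.\@ set.
  An lcc $\infty$-category is \emph{recursively presented} if it is presented by an r.e.\@ sketch.
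\end{definition}

\begin{proposition}
  \label{prop:presentation}
  Every sketch $S$ presents a small lcc $\infty$-category.
  If $S$ is r.e., then $\gen{S}$ can be chosen to be an r.e.\@ simplicial set whose universal diagrams form an r.e.\@ set.
\end{proposition}
\begin{proof}
  Let $H$ be the finite simplicial set consisting of an edge $0 \rightarrow 1$ together with a left and a right homotopy inverse.
  Consider the following monomorphisms of sketches, where $I$ is an lcc shape and outer squares of marked diagrams are tacitly marked.
  \begin{enumerate}[label={(\alph*)}]
    \item The inner horn inclusions, without markings.
    \item The inclusion $I^\circ \rightarrow I$, where the identity of $I$ is marked.
    \item For $n \geq 1$, the inclusion
      \[
        (\partial\Delta^n \times I) \amalg_{\partial\Delta^n \times I^\circ} I^\circ \rightarrow (\Delta^n \times I) \amalg_{\Delta^n \times I^\circ} I^\circ.
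      \]
      On both sides $\{n\} \times I$ is marked, and for $I = \sPi$ so is every $\{k\} \times \sPb$.
    \item The identity of $H \times I$, where $\{0\} \times I$ is marked on both sides and $\{1\} \times I$ is marked in the codomain.
  \end{enumerate}

  Suppose that a sketch $\cC$ has the right lifting property against these maps.
  By (a) it is an $\infty$-category.
  For $I = \sTm$ and $I = \sPb$, every input extends to a marked diagram by (b), marked diagrams are terminal in $Q_I(x)$ by (c), and markings are stable under equivalence by (d).
  So $\cC$ has finite limits, and exactly the universal diagrams of these two shapes are marked.
  Since all pullback squares are marked, the same argument now applies to $I = \sPi$.
  Thus $\cC$ is lcc and $\Mod(\cC, \cE) = \Lcc(\cC, \cE)$.

  For lcc $\cE$, the functor $\Mod(-, \cE)$ takes colimits to limits and monomorphisms to Kan fibrations.
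  We claim that the fibrations induced by (a)--(d) are trivial.
  This is standard for (a), and (d) induces an isomorphism.
  For (b), a fibre is the space of terminal objects of some $Q_I(x)$.
  For (c), a fibre is the space of fillers of a map $\partial\Delta^n \rightarrow Q_I(x)$ whose last vertex is terminal.
  This space is contractible:
  Every nondegenerate simplex of $\Delta^m \times \Delta^n$ outside $\partial\Delta^m \times \Delta^n \cup \Delta^m \times \partial\Delta^n$ has positive dimension and last vertex $(m, n)$, so these simplices can be filled in order of dimension.

  The small object argument for (a)--(d) therefore produces a presentation $S \rightarrow \gen{S}$ in $\omega$ steps.
  The maps (a)--(d) form a computable list of maps of finite sketches.
  If $S$ is r.e., we attach at each step one cell for every tuple of codes that describes a lifting problem.
  These tuples form an r.e.\@ set, and so does the equivalence relation generated by the attaching maps.
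  Hence the stages are uniformly r.e., and their union is r.e.
\end{proof}

\begin{remark}
  \label{rem:pushouts}
  A small lcc $\infty$-category with its universal diagrams marked presents itself.
  Consequently, small lcc $\infty$-categories have pushouts:
  Replace one leg of a span by an equivalent monomorphism, form the pushout of sketches, and apply Proposition \ref{prop:presentation}.
\end{remark}

We now remove all higher cells from the presentation.
A \emph{preorder sketch} is an r.e.\@ preorder on $\NN$ together with an r.e.\@ marking.

\begin{lemma}
  \label{lem:preorder}
  For every r.e.\@ sketch $S$ there is a preorder sketch $S'$, with at least one marked diagram of each shape, such that $\Mod(S, \cE) \simeq \Mod(S', \cE)$ naturally in $\cE$.
  In particular $\gen{S} \simeq \gen{S'}$.
\end{lemma}
\begin{proof}
  We use two facts about localizations.
  First, for every simplicial set $K$, the last vertex map $\Delta_{/K} \rightarrow K$ is the localization at the morphisms that it sends to degenerate edges (\citealp[Proposition 7.3.15]{cisinski}; see also \citealp{stevenson}).
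  Second, let $g : \cA \rightarrow \cA'$ be a functor of categories whose only isomorphisms are identities.
  If all fibres of $\Fun([n], \cA) \rightarrow \Fun([n], \cA')$ are weakly contractible for all $n$, then $g$ is the localization at the morphisms that it sends to identities.
  Indeed, $g$ then induces a levelwise equivalence of Rezk nerves, and the Rezk nerve of a relative category presents its localization \citep[Theorem 3.8]{mazel-gee}.

  Let $\cA(K)$ be the category of pairs $(x, m)$ with $x \in \Delta_{/K}$ and $m \in \NN$.
  Its non-identity morphisms $(x, m) \rightarrow (x', m')$ are the morphisms $x \rightarrow x'$, provided that $m < m'$.
  The lifts to $\cA(K)$ of a chain $[n] \rightarrow \Delta_{/K}$ are the sequences $m_0 \leq \dots \leq m_n$ that increase strictly along the non-identity morphisms of the chain.
  They form a nonempty directed poset, so the second fact applies to $\cA(K) \rightarrow \Delta_{/K}$.

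  Let $P(K)$ be the poset of nondegenerate simplices of $\cA(K)$, ordered by the face relation.
  Since such a simplex has distinct vertices, taking last vertices defines a functor $P(K) \rightarrow \cA(K)$.
  The lifts of a chain $\tau : [n] \rightarrow \cA(K)$ have a least element, whose $k$th term is the nondegenerate simplex underlying $\tau|_{[k]}$.
  So the second fact applies again.
  Both functors are surjective on morphisms.
  It follows that the composite
  \[
    \lambda_K : P(K) \rightarrow \cA(K) \rightarrow \Delta_{/K} \rightarrow K
  \]
  is the localization at the set $W_K$ of relations that it sends to degenerate edges.
  The construction is natural in $K$.

  Now let $K$ be the simplicial set of $S$.
  Let $J$ be the disjoint union of one copy of the appropriate shape for each code of a marked diagram, and let $\mu : J \rightarrow K$ be the evident map.
  Let $P$ be the Grothendieck construction of the span of posets
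  \[
    P(K) \xleftarrow{P(\mu)} P(J) \xrightarrow{\lambda_J} J.
  \]
  It is a poset, and its localization at the relations $z \leq P(\mu)(z)$ and $z \leq \lambda_J(z)$ for $z \in P(J)$ is the pushout of the span in $\infty$-categories \citep[Corollary 3.3.4.3]{htt}.
  A functor $P \rightarrow \cE$ that inverts these relations and $W_K$ thus amounts to functors $F : K \rightarrow \cE$ and $G : J \rightarrow \cE$ together with an equivalence $F \mu \lambda_J \simeq G \lambda_J$.
  Restriction along $\lambda_J$ is fully faithful, so this amounts to $F$ alone, with $G \simeq F \mu$.
  Hence if we invert these relations and $W_K$, and mark the summands of $J$ and their outer squares, we obtain a sketch with the same models as $S$.

  We add an isolated element and mark the three constant diagrams on it, which does not change the models.
  The elements of the resulting poset have an r.e.\@ set of codes on which the order and the markings are r.e.
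  We pull them back along a computable surjection from $\NN$ to the set of codes.
  This replaces the poset by an equivalent preorder and gives $S'$.
\end{proof}

\section{Finitely presented lcc $\infty$-categories}
\label{sec:finite}

Let $\cF_m$ be the lcc $\infty$-category presented by $m$ unmarked points, so that $\cF = \cF_1$.

\begin{definition}
  An lcc $\infty$-category is \emph{finitely presented} if it is equivalent to a slice of some $\cF_m$.
\end{definition}

The terminology is justified by the universal property of slices, which appears in \citet{bidlingmaier} for ordinary categories; compare \citet{nguyen-uemura} for $\infty$-categories.

\begin{lemma}
  \label{lem:slice}
  Let $\sigma$ be an object of an lcc $\infty$-category $\cC$, and let $\delta : 1 \rightarrow \sigma^*(\sigma)$ be the diagonal in $\cC_{/\sigma}$.
  Then $g \mapsto (g \sigma^*, g(\delta))$ is an equivalence from $\Lcc(\cC_{/\sigma}, \cE)$ to the space of pairs of an lcc functor $f : \cC \rightarrow \cE$ and a point $x : 1 \rightarrow f(\sigma)$.
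\end{lemma}
\begin{proof}
  Given $(f, x)$, the composite $x^* f_{/\sigma} : \cC_{/\sigma} \rightarrow \cE_{/f(\sigma)} \rightarrow \cE$ is lcc.
  Because $x$ is a section of $f(\sigma) \rightarrow 1$, there is an equivalence $x^* f_{/\sigma} \sigma^* \simeq f$, and it identifies the image of $\delta$ with $x$.
  Conversely, every object $k : a \rightarrow \sigma$ of $\cC_{/\sigma}$ is, naturally in $k$, the pullback of $\sigma^*(k)$ along $\delta$.
  So every lcc functor $g$ is equivalent to the one obtained from $(g \sigma^*, g(\delta))$.
  Thus our map is bijective on components for every $\cE$.
  Both of its sides commute with the powers $\cE^K$ by Kan complexes $K$.
  It therefore induces a bijection on homotopy classes of maps out of every $K$, and is an equivalence.
\end{proof}

A slice of a slice is a slice.
Hence finitely presented lcc $\infty$-categories are closed under two operations.
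We can freely \emph{adjoin a morphism} $a \rightarrow b$ by slicing over $b^a$.
We can freely \emph{invert a morphism} $u$ by slicing over the product of the object of sections of $u$ and the object of retractions of $u$.
Indeed, the space of points of this product is contractible if $u$ is invertible and empty otherwise.

For an object $B$ of an lcc $\infty$-category $\cE$, we denote by
\[
  \Sec : (\cE_{/B})^\mathrm{op} \times \cE_{/B} \rightarrow \cE, \qquad \Sec(R, Z) = \Pi_B(Z^R)
\]
the object of sections of $Z$ over $R$.
It satisfies
\begin{equation}
  \label{eq:sec}
  \Map(Y, \Sec(R, Z)) \simeq \Map_{/B}(Y \times R, Z),
\end{equation}
and lcc functors preserve it naturally in $R$ and $Z$.
The subobjects of $B$ span a full subcategory of $\cE_{/B}$ which is equivalent to a poset.
An order-reversing family of subobjects $R_p \subseteq B$ indexed by a preorder $P$ therefore determines a functor $P \rightarrow \cE$, $p \mapsto \Sec(R_p, Z)$, without any further data.

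For the rest of the section we fix a preorder sketch $S$ on $P = (\NN, \preceq)$ with at least one marked diagram of each shape.
To treat the order and the markings alike, we introduce a fourth shape $\sAr = \{0 < 1\}$ and regard all monotone maps $\sAr \rightarrow P$ as marked.
A nonempty r.e.\@ set is the image of a primitive recursive function.
So for each of the four shapes $I$ we can choose primitive recursive functions $m_{I,k} : \NN \rightarrow \NN$, $k \in I$, such that the marked diagrams of shape $I$ are precisely the maps
\[
  m_I(n) : I \rightarrow P, \quad k \mapsto m_{I,k}(n) \qquad (n \in \NN).
\]
Choose primitive recursive definitions of these finitely many functions.
Let $\mathbb{T}$ be the finite equational theory which has symbols for zero, successor and each function occurring in the definitions, and which has the defining equations as axioms.
For every $\mathbb{T}$-algebra in sets, the map sending $n \in \NN$ to the numeral $\bar n$ is a homomorphism, by induction on the definitions and on the arguments.

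\begin{definition}
  \label{def:encoding}
  An \emph{encoding} of $S$ in an lcc $\infty$-category $\cE$ consists of objects $N, B, R, Z$, morphisms $R \rightarrow N \times B$ and $Z \rightarrow B$, and a morphism $N^r \rightarrow N$ for each $r$-ary symbol of $\mathbb{T}$, subject to the following conditions.
  \begin{enumerate}[label={(E\arabic*)}]
    \item
      \label{itm:algebra}
      $N$ is $0$-truncated, the equations of $\mathbb{T}$ hold, and $R \rightarrow N \times B$ is a monomorphism.
    \item
      \label{itm:monotone}
      Let $R_{I,k} \subseteq N \times B$ be the pullback of $R$ along $m_{I,k} \times B$.
      For each of the four shapes $I$ and all $k \leq l$ in $I$ we have $R_{I,l} \subseteq R_{I,k}$.
    \item
      \label{itm:universal}
      For each lcc shape $I$, the diagram
      \[
        I \rightarrow \cE_{/N}, \qquad k \mapsto \Sec(R_{I,k}, N \times Z)
      \]
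      is universal.
      Here $\Sec$ is formed in $\cE_{/N}$, over the object $N \times B$.
  \end{enumerate}
  The space of encodings is the union of those components of the space of such objects and morphisms on which the conditions hold.
\end{definition}

Given an encoding $A$ and $p \in \NN$, let $R_p \subseteq B$ be the pullback of $R$ along $\bar p \times B$, and put
\[
  X_A(p) = \Sec(R_p, Z).
\]
This is the categorical form of \eqref{eq:encoding}.

\begin{proposition}
  \label{prop:encoding}
  \leavevmode
  \begin{enumerate}[label={(\arabic*)}]
    \item
      There is a finitely presented lcc $\infty$-category $\cD_S$ with an encoding of $S$ which identifies $\Lcc(\cD_S, \cE)$ with the space of encodings in $\cE$, for all $\cE$.
    \item
      For every encoding $A$, the objects $X_A(p)$ form a model $X_A$ of $S$.
      This construction is preserved by lcc functors.
  \end{enumerate}
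\end{proposition}
\begin{proof}
  \emph{(1).}
  Start with $\cF_4$ and adjoin the finitely many morphisms.
  Each condition asserts that finitely many morphisms built from lcc structure are invertible:
  \begin{itemize}
    \item a morphism is monic if and only if its diagonal is invertible, and $N$ is $0$-truncated if and only if $N \rightarrow N \times N$ is monic;
    \item two morphisms into the $0$-truncated object $N$ agree if and only if the inclusion of their equalizer is invertible;
    \item $R' \subseteq R''$ if and only if $R' \cap R'' \rightarrow R'$ is invertible; and
    \item a diagram is universal if and only if its comparison maps to the terminal object, pullback or dependent product are invertible.
  \end{itemize}
  We invert these morphisms one after the other, in the order in which the conditions are stated, treating the outer square of $\sPi$ before $\sPi$ itself.

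  \emph{(2).}
  The set $\Map(1, N)$ is a $\mathbb{T}$-algebra, so $m_{I,k} \circ \bar n$ is the numeral of $m_{I,k}(n)$.
  Thus the lcc functor $\bar n^* : \cE_{/N} \rightarrow \cE$ sends $R_{I,k}$ to $R_{m_{I,k}(n)}$.
  Condition \ref{itm:monotone} for $\sAr$ now shows that $R_q \subseteq R_p$ whenever $p \preceq q$, so we obtain a functor $X_A : P \rightarrow \cE$.
  Moreover, $\bar n^*$ sends the diagram in \ref{itm:universal} to $X_A \circ m_I(n)$, which is therefore universal.
  The construction uses only lcc structure.
\end{proof}

The generic encoding thus yields a model of $S$ in $\cD_S$, and hence an lcc functor
\[
  i_S : \gen{S} \rightarrow \cD_S.
\]
Our goal is to show that it is an embedding.

\section{Gluing}
\label{sec:gluing}

Let $w : \cW \rightarrow \cD$ be a functor of small $\infty$-categories.
Its \emph{gluing} $\cG$ is the comma $\infty$-category whose objects $F$ consist of presheaves $F_0$ on $\cD$ and $F_1$ on $\cW$ and a structure map $F_1 \rightarrow w^* F_0$.
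Limits and colimits in $\cG$ are computed componentwise, because $w^*$ preserves them.
The projection $\pi : \cG \rightarrow \Psh(\cD)$, $F \mapsto F_0$, has a left adjoint $\pi_!$ and a right adjoint $\pi_*$.
They equip a presheaf $G$ with the structure map $\emptyset \rightarrow w^* G$ and with the identity of $w^* G$, respectively.
Finally, there is a functor
\[
  h : \cW \rightarrow \cG, \qquad h(u) = \big(y(u) \rightarrow w^* y(w(u))\big).
\]
We have $\pi h = y w$, and the Yoneda lemma gives
\begin{equation}
  \label{eq:yoneda}
  \Map(h(u), F) \simeq F_1(u) \times_{F_0(w(u))} F_0(w(u)) \simeq F_1(u).
\end{equation}
In particular $h$ is fully faithful.
It preserves every limit that $w$ preserves.

\begin{lemma}
  \label{lem:gluing}
  \leavevmode
  \begin{enumerate}[label={(\arabic*)}]
    \item
      The $\infty$-category $\cG$ and the functors $\pi$ and $\pi_*$ are lcc.
    \item
      Let $i : \cT \rightarrow \cD$ be an lcc functor, let $\cV$ have a terminal object, and let $\rho : \cV \rightarrow \cD$ preserve it.
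      Suppose that $\cW = \cT \times \cV$ and $w(t, \gamma) = i(t) \times \rho(\gamma)$.
      Then $j = h(-, 1) : \cT \rightarrow \cG$ is an embedding, and $\pi j \simeq y i$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  \emph{(1).}
  The objects $h(u)$ and $\pi_! y(x)$ corepresent jointly conservative functors that preserve colimits.
  So $\cG$ is the $\infty$-category of presheaves on the full subcategory that they span \citep[Corollary 5.1.6.11]{htt}, and in particular it is lcc.
  Under the equivalence $\cG_{/\pi_! 1} \simeq \Psh(\cD)$, the functor $\pi$ is pullback along $\pi_! 1 \rightarrow 1$, hence lcc.
  The right adjoint $\pi_*$ preserves limits.
  Given $b \rightarrow a \xrightarrow{f} c$ in $\Psh(\cD)$ and $F \rightarrow \pi_* c$ in $\cG$, we have
  \begin{align*}
    \Map_{/\pi_* c}(F, \pi_* \Pi_f b)
      &\simeq \Map_{/a}(\pi F \times_c a, b) \\
      &\simeq \Map_{/\pi_* a}(F \times_{\pi_* c} \pi_* a, \pi_* b),
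  \end{align*}
  since $\pi$ preserves pullbacks and $\pi \pi_* \simeq \mathrm{id}$.
  So $\pi_*$ preserves dependent products.

  \emph{(2).}
  The functor $j$ is fully faithful and preserves finite limits by the properties of $h$, and $\pi j \simeq y i$ by construction.
  Let $b \rightarrow a \xrightarrow{f} c$ be morphisms in $\cT$, and consider the comparison map $j(\Pi_f b) \rightarrow \Pi_{jf}(jb)$ over $jc$.
  Its $0$-component is invertible because $\pi$ and $y i$ are lcc.
  By \eqref{eq:yoneda}, its $1$-component can be tested on maps $h(t, \gamma) \rightarrow jc$, and these correspond to maps $t \rightarrow c$ in $\cT$.
  The pullback of $(t, \gamma) \rightarrow (c, 1) \leftarrow (a, 1)$ in $\cW$ is $(t \times_c a, \gamma)$, and $w$ preserves it.
  Hence
  \begin{align*}
    \Map_{/jc}(h(t, \gamma), \Pi_{jf}(jb))
      &\simeq \Map_{/ja}(h(t \times_c a, \gamma), jb) \\
      &\simeq \Map_{/a}(t \times_c a, b).
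  \end{align*}
  On the other hand $\Map_{/jc}(h(t, \gamma), j(\Pi_f b)) \simeq \Map_{/c}(t, \Pi_f b)$.
  The comparison map induces the transposition along $f^* \dashv \Pi_f$ between these spaces, which is an equivalence.
\end{proof}

\begin{lemma}
  \label{lem:criterion}
  Let $i : \cC \rightarrow \cD$ and $s : \cD \rightarrow \cG$ be functors such that $s i$ is fully faithful and $\pi s \simeq y$.
  Then $i$ is fully faithful.
\end{lemma}
\begin{proof}
  Apply the two-out-of-six property of equivalences to
  \[
    \Map(a, b) \rightarrow \Map(ia, ib) \rightarrow \Map(sia, sib) \rightarrow \Map(\pi sia, \pi sib). \qedhere
  \]
\end{proof}

We record three applications that do not yet need the factor $\cV$.

\begin{proposition}
  \label{prop:easy-embeddings}
  \leavevmode
  \begin{enumerate}[label={(\arabic*)}]
    \item
      \label{itm:free}
      For a small $\infty$-category $\cC$ without markings, $\cC \rightarrow \gen{\cC}$ is fully faithful.
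    \item
      \label{itm:coproduct}
      For all sketches $S$ and $S'$, the functor $\gen{S} \rightarrow \gen{S \amalg S'}$ is an embedding.
    \item
      \label{itm:one-object}
      Every finitely presented lcc $\infty$-category embeds into a slice of $\cF$.
  \end{enumerate}
\end{proposition}
\begin{proof}
  In each case we glue along the functor $w = i$ in question and apply Lemma \ref{lem:criterion}.

  \emph{\ref{itm:free}.}
  Extend $h$ to an lcc functor $s : \gen{\cC} \rightarrow \cG$.
  The lcc functors $\pi s$ and $y$ agree on $\cC$, hence are equivalent.

  \emph{\ref{itm:coproduct}.}
  Let $M : S \rightarrow \gen{S}$ and $M' : S' \rightarrow \gen{S \amalg S'}$ be the canonical models.
  By Lemma \ref{lem:gluing}, $j M$ and $\pi_* y M'$ are models in $\cG$.
  Together they define an lcc functor $s$ with $s i \simeq j$ and $\pi s \simeq y$.

  \emph{\ref{itm:one-object}.}
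  An embedding induces embeddings of slices, so it suffices to treat $\cF_m$.
  Let $O$ be the generator of $\cF$.
  Let $\cD$ be the slice of $\cF$ obtained by adjoining $g : O \rightarrow O$ and points $x_1, \dots, x_m$ of $O$.
  Let $i : \cF_m \rightarrow \cD$ send the $k$th generator $O_k$ to the fibre of $g$ over $x_k$.
  Define $\tilde O \in \cG$ by
  \[
    \tilde O_0 = y(O), \qquad
    \tilde O_1 = \coprod_k j(O_k)_1 \;\amalg\; \coprod_k 1 \;\amalg\; w^* y(O).
  \]
  On the three kinds of summands, the structure map is induced by the projection $i(O_k) \rightarrow O$, by $x_k$ and by the identity.
  The $k$th copy of $1$ gives a point $\tilde x_k$ of $\tilde O$ over $y(x_k)$.
  We lift $y(g)$ to an endomorphism $\tilde g$ of $\tilde O$ as follows.
  It sends $j(O_k)_1$ to the $k$th copy of $1$, and the pullback square defining $i(O_k)$ provides the homotopy that makes this compatible with the structure maps.
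  It sends the other summands to the last one, by the structure map followed by $g$.
  Coproducts of presheaves are disjoint and stable under pullback, so the fibre of $\tilde g$ over $\tilde x_k$ is $j(O_k)$.
  The lcc functor $s$ that classifies $\tilde O$, $\tilde g$ and the $\tilde x_k$ thus satisfies $s i \simeq j$ and $\pi s \simeq y$.
\end{proof}

\section{The embedding theorem}
\label{sec:embedding}

We now show that an encoding imposes no relations on the model that it encodes and adds no morphisms to it.
We prove this for an arbitrary model, not only for the generic one.

\begin{theorem}
  \label{th:embedding}
  Let $S$ be a preorder sketch with at least one marked diagram of each shape.
  Then $i_S : \gen{S} \rightarrow \cD_S$ is an embedding, and so is its pushout along every lcc functor from $\gen{S}$ to a small lcc $\infty$-category.
\end{theorem}
\begin{proof}
  The first claim is the case of the pushout along the identity.
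  So let $M : P \rightarrow \cT$ be a model of $S$, and let $i : \cT \rightarrow \cD$ be the corresponding pushout of $i_S$.
  An lcc functor $\cD \rightarrow \cE$ amounts to a triple consisting of an lcc functor $f : \cT \rightarrow \cE$, an encoding $A'$ in $\cE$ and an equivalence $f M \simeq X_{A'}$.
  We denote the triple of the identity functor by $(i, A, \alpha)$, with $A = (N, B, R, Z)$.
  We will lift its image under $y$ to a gluing.

  \emph{The category of variables.}
  Let $P^+$ be the preorder $P$ with a new least element $\bot$, and put $R_\bot = B$.
  Let $\cV$ be the category of finite lists $\gamma = (p_1, \dots, p_k)$ in $P^+$.
  A morphism $\gamma \rightarrow (q_1, \dots, q_l)$ is a function $\phi : \{1, \dots, l\} \rightarrow \{1, \dots, k\}$ such that $q_v \preceq p_{\phi(v)}$ for all $v$.
  Products are given by concatenation, and $\cV$ is the free $\infty$-category with finite products on $(P^+)^\mathrm{op}$.
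  Hence the diagram of subobjects $p \mapsto R_p$ extends to a product-preserving functor $\rho : \cV \rightarrow \cD$.

  Let $\cG$ be the gluing of $w : \cT \times \cV \rightarrow \cD$, $w(t, \gamma) = i(t) \times \rho(\gamma)$, and let $j : \cT \rightarrow \cG$ be the embedding of Lemma \ref{lem:gluing}.
  The functor $w$ preserves finite products, hence so does $h$.
  For $p \in P^+$ put $\tilde R_p = h(1, (p))$, and put $\tilde B = \tilde R_\bot$.
  Then $(\tilde R_p)_0 = y(R_p)$ and
  \begin{equation}
    \label{eq:variables}
    (\tilde R_p)_1(t, (p_1, \dots, p_k)) = \{ v \in \{1, \dots, k\} \mid p \preceq p_v \}.
  \end{equation}
  So the $\tilde R_p$ form an order-reversing family of subobjects of $\tilde B$.

  \emph{Lifting $N$ and $R$.}
  Let $\tilde N_0 = y(N)$, let $\tilde N_1$ be the constant presheaf $\NN$, and let the structure map send $n$ to the numeral $\bar n$.
  This map is a homomorphism of $\mathbb{T}$-algebras in presheaves of sets.
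  Hence $\tilde N$ is a $0$-truncated $\mathbb{T}$-algebra in $\cG$ which $\pi$ sends to $y(N)$.
  Let $\tilde R \subseteq \tilde N \times \tilde B$ be given by
  \[
    \tilde R_0 = y(R), \qquad \tilde R_1 = \coprod_{p \in \NN} (\tilde R_p)_1 \subseteq \NN \times \tilde B_1.
  \]
  The structure map of $\tilde N \times \tilde B$ sends the $p$th summand into $w^* y(R)$ by the definition of $R_p$, so this is indeed a subobject.
  Its pullback along $\bar p \times \tilde B$ is $\tilde R_p$, as we can check componentwise.

  \emph{Lifting $Z$.}
  By \eqref{eq:sec} and the end formula for natural transformations, the functor
  \[
    \Phi : \cG_{/\tilde B} \rightarrow \Fun(P, \cG), \qquad \Phi(Z')(p) = \Sec(\tilde R_p, Z')
  \]
  has the left adjoint
  \[
    L(Y) = \int^{q \in P} Y(q) \times \tilde R_q.
  \]
  The subobjects $y(R_p) \subseteq y(B)$ define an analogous adjunction $L_0 \dashv \Phi_0$ for $\Psh(\cD)$.
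  Since $\pi$ preserves products and colimits, we have $\pi L \simeq L_0 \pi$.
  Since $\pi$ is lcc, the mate $\pi \Phi \rightarrow \Phi_0 \pi$ is invertible.
  Thus $\pi$ commutes with transposition along the two adjunctions.

  From now on let $Y = j M$.
  The equivalence
  \[
    y(\alpha) : \pi Y \simeq y i M \simeq y X_A \simeq \Phi_0(y(Z))
  \]
  has a transpose $\varepsilon : \pi L(Y) \rightarrow y(Z)$ over $y(B)$.
  We define $\tilde Z$ by the pushout
  \[
    \begin{tikzcd}
      \pi_! \pi L(Y) \arrow[r, "\pi_! \varepsilon"] \arrow[d] & \pi_! y(Z) \arrow[d] \\
      L(Y) \arrow[r, "\kappa"] & \tilde Z
    \end{tikzcd}
  \]
  in $\cG_{/\tilde B}$.
  Thus $\tilde Z_0 = y(Z)$ and $\kappa_0 = \varepsilon$, whereas $\kappa_1$ is an equivalence.
  Let $\eta : Y \rightarrow \Phi(\tilde Z)$ be the transpose of $\kappa$.
  Then $\pi(\eta)$ is the transpose of $\varepsilon$, that is, $\pi(\eta) \simeq y(\alpha)$.

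  \emph{The map $\eta$ is an equivalence.}
  We have just seen this for the $0$-components.
  For the $1$-components, fix $p \in P$ and $u = (t, \gamma)$.
  Let $u' = u \times (1, (p))$ be the result of appending $p$ to $\gamma$, and let $v \in \tilde B_1(u')$ be the index of the appended entry.
  For $Z' \in \cG_{/\tilde B}$, denote by $\Psi(Z')$ the fibre of $Z'_1(u') \rightarrow \tilde B_1(u')$ over $v$.
  We have $h(u) \times \tilde R_p \simeq h(u')$, and the map from this object to $\tilde B$ corresponds to $v$.
  So \eqref{eq:sec} and \eqref{eq:yoneda} give a natural equivalence
  \[
    \Phi(Z')(p)_1(u) \simeq \Map_{/\tilde B}(h(u'), Z') \simeq \Psi(Z').
  \]
  The functor $\Psi$ inverts $\kappa$, and it preserves colimits because colimits of spaces are stable under pullback.
  By \eqref{eq:variables}, the index $v$ belongs to $(\tilde R_q)_1(u')$ if and only if $q \preceq p$.
  The co-Yoneda lemma now yields
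  \[
    \Psi(\tilde Z) \simeq \Psi(L(Y)) \simeq \int^{q \in P} Y(q)_1(u') \times \Map_P(q, p) \simeq Y(p)_1(u'),
  \]
  where the last equivalence is inverse to the coprojection at $q = p$.
  The map $\eta_p$ is the transpose of the coprojection $Y(p) \times \tilde R_p \rightarrow L(Y)$ followed by $\kappa$.
  Its $1$-component at $u$ is therefore identified with the restriction map $Y(p)_1(u) \rightarrow Y(p)_1(u')$ along the projection $u' \rightarrow u$.
  But $Y(p)_1(t, \gamma) = \Map_\cT(t, M(p))$ does not depend on $\gamma$, so this map is an equivalence.

  \emph{The lifted data form an encoding.}
  Let $\tilde A = (\tilde N, \tilde B, \tilde R, \tilde Z)$.
  It satisfies \ref{itm:algebra}, and $\pi$ sends it to the encoding $y(A)$.
  A presheaf over the constant presheaf $\NN$ is the coproduct of its fibres.
  Hence the lcc functors
  \[
    \pi_{/\tilde N} : \cG_{/\tilde N} \rightarrow \Psh(\cD)_{/y(N)}
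    \qquad \text{and} \qquad
    \bar n^* : \cG_{/\tilde N} \rightarrow \cG \quad (n \in \NN)
  \]
  are jointly conservative.
  Conditions \ref{itm:monotone} and \ref{itm:universal} assert the invertibility of morphisms built from the lcc structure of $\cG_{/\tilde N}$, so we may check them after applying each of these functors.
  After $\pi_{/\tilde N}$ they hold because $y(A)$ is an encoding.
  After $\bar n^*$, condition \ref{itm:monotone} reads $\tilde R_{m_{I,l}(n)} \subseteq \tilde R_{m_{I,k}(n)}$, which holds because $m_I(n)$ is monotone.
  The diagram of \ref{itm:universal} becomes $\Phi(\tilde Z) \circ m_I(n)$, and $\eta$ identifies this with $j M \circ m_I(n)$.
  It is universal because $M$ is a model and $j$ is lcc.

  Thus $\tilde A$ is an encoding with $X_{\tilde A} = \Phi(\tilde Z)$.
  The triple $(j, \tilde A, \eta)$ defines an lcc functor $s : \cD \rightarrow \cG$ with $s i \simeq j$.
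  Its image under $\pi$ is $(y i, y(A), y(\alpha))$, so $\pi s \simeq y$.
  By Lemma \ref{lem:criterion}, $i$ is fully faithful.
\end{proof}

In particular no model is lost:
Every model of $S$ in a small lcc $\infty$-category comes from an encoding after composition with an embedding.
We also obtain a version of the theorem over a base.
Call $\cC \rightarrow \cT$ a \emph{recursively presented extension} if it is a pushout of an lcc functor $\cC_0 \rightarrow \cT_0$ with $\cC_0$ finitely presented and $\cT_0$ recursively presented.
Call it a \emph{finitely presented extension} if $\cT_0$ can be taken to be finitely presented.
Here $\cC_0 \rightarrow \cC$ selects finitely many parameters from the base, such as a universe.

\begin{corollary}
  \label{cor:relative}
  Let $\cC$ be any small lcc $\infty$-category.
  Every recursively presented extension of $\cC$ embeds under $\cC$ into a finitely presented extension of $\cC$.
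\end{corollary}
\begin{proof}
  Write $\cT_0 \simeq \gen{S}$ as in Lemma \ref{lem:preorder}.
  Then $\cC \amalg_{\cC_0} \cT_0 \rightarrow \cC \amalg_{\cC_0} \cD_S$ is a pushout of $i_S$.
\end{proof}

\begin{theorem}
  \label{th:universal}
  There is an object $\sigma$ of $\cF$ such that every recursively presented lcc $\infty$-category embeds into $\cU = \cF_{/\sigma}$.
\end{theorem}
\begin{proof}
  Let $(E_\nu)_{\nu \in \NN}$ be a standard enumeration of the r.e.\@ sets of pairs consisting of one of the four shapes $I$ and a function $I \rightarrow \NN$.
  Let $S_\nu$ be the preorder on $\NN$ generated by the members of $E_\nu$ of shape $\sAr$.
  In it we mark those other members of $E_\nu$ that are monotone, and their outer squares.
  Every preorder sketch is some $S_\nu$.
  The $S_\nu$ are uniformly r.e., so their coproduct is an r.e.\@ sketch.
  Let $S$ be the preorder sketch obtained from the coproduct by Lemma \ref{lem:preorder}.
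  By Proposition \ref{prop:easy-embeddings} and Theorem \ref{th:embedding} we have embeddings
  \[
    \gen{S_\nu} \rightarrow \Big\langle \coprod_{\nu'} S_{\nu'} \Big\rangle \simeq \gen{S} \rightarrow \cD_S \rightarrow \cF_{/\sigma}
  \]
  for some $\sigma$ that does not depend on $\nu$.
  By Lemma \ref{lem:preorder}, every recursively presented lcc $\infty$-category is equivalent to some $\gen{S_\nu}$.
\end{proof}

We say that a set of objects \emph{generates} an lcc $\infty$-category if no proper replete full subcategory closed under finite limits and dependent products contains it.

\begin{theorem}
  \label{th:characterization}
  For an lcc $\infty$-category $\cT$ generated by finitely many objects, the following are equivalent:
  \begin{enumerate}[label={(\arabic*)}]
    \item $\cT$ is recursively presented;
    \item $\cT$ embeds into $\cU$;
    \item $\cT$ embeds into a finitely presented lcc $\infty$-category.
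  \end{enumerate}
\end{theorem}
\begin{proof}
  It remains to show that (3) implies (1).
  Let $\cT$ embed into $\cD = (\cF_m)_{/\tau}$, and choose $\cF_m$ as in the second part of Proposition \ref{prop:presentation}.
  The $n$-simplices of $\cD$ are the $(n+1)$-simplices of $\cF_m$ with last vertex $\tau$, so $\cD$ is r.e.
  A diagram of shape $\sPb$ or $\sPi$ in $\cD$ is universal if and only if its image in $\cF_m$ is.
  An object of $\cD$ is terminal if and only if it is an invertible edge of $\cF_m$.
  So the universal diagrams of $\cD$ form an r.e.\@ set.

  Let $V$ be the least set of vertices of $\cD$ that contains the images of the generators, and that contains all vertices of a universal diagram whenever it contains those of its input.
  Then $V$ is r.e.
  It is closed under equivalence, since it is closed under pullbacks of constant cospans.
  Hence it spans the essential image of $\cT$.
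  With its universal diagrams marked, the essential image is thus an r.e.\@ sketch, and it presents $\cT$ by Remark \ref{rem:pushouts}.
\end{proof}

\section{Consequences for type theory}
\label{sec:applications}

The objects of $\cF$ are built from one base type by dependent sums, dependent products and identity types alone.
We first determine which homotopy types occur as their spaces of closed terms.

\begin{theorem}
  \label{th:spaces}
  Every $\infty$-category that is categorically equivalent to an r.e.\@ simplicial set is equivalent to a full subcategory of $\cU$.
  A space is equivalent to $\Map_\cF(1, \tau)$ for some object $\tau$ of $\cF$ if and only if it is weakly equivalent to an r.e.\@ simplicial set.
\end{theorem}
\begin{proof}
  For $\cC$ as in the first claim, $\gen{\cC}$ is recursively presented.
  The claim thus follows from Proposition \ref{prop:easy-embeddings}\ref{itm:free} and Theorem \ref{th:universal}.

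  Let $K$ be an r.e.\@ simplicial set.
  Then so is $(K \times \Delta^1) \amalg_{K \times \partial\Delta^1} \partial\Delta^1$, which presents an $\infty$-category with $\Map(0, 1) \simeq K$ \citep{dugger-spivak}.
  Hence there are objects $a, b$ of $\cU = \cF_{/\sigma}$ such that
  \[
    K \simeq \Map_\cU(a, b) \simeq \Map_\cF(1, \Pi_\sigma(b^a)).
  \]
  Conversely, $\cF$ can be chosen r.e.\@ by Proposition \ref{prop:presentation}.
  Its mapping spaces, computed as fibres of $\cF_{/\tau} \rightarrow \cF$, are then r.e.
\end{proof}

Next we return to the ordinary lcc categories of the gros semantics.
Call such a category recursively presented if it has the universal property of $\gen{S}$ among ordinary lcc categories, for some r.e.\@ sketch $S$.
An example is the free elementary topos with a natural numbers object.
Let $\cF^{\mathrm{ord}}$ be the free ordinary lcc category on one object.
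It is the category of contexts of extensional type theory with one base type \citep{undecidability}.

\begin{theorem}
  \label{th:ordinary}
  There is a slice of $\cF^{\mathrm{ord}}$ into which every recursively presented ordinary lcc category embeds.
\end{theorem}
\begin{proof}
  Every sketch presents an ordinary lcc category, namely the fibrant replacement of its marked fundamental category in the model category of \citet[Section 2]{bidlingmaier}.
  Lemma \ref{lem:preorder} applies in particular to models in ordinary categories.
  Now read Sections \ref{sec:finite} and \ref{sec:gluing} and the proofs of Theorems \ref{th:embedding} and \ref{th:universal} with ordinary categories in place of $\infty$-categories, groupoids in place of spaces of functors and of encodings, and presheaves of sets in place of presheaves of spaces.
  These proofs use only the Yoneda and co-Yoneda lemmas, local cartesian closure of presheaf categories, pullback stability of colimits and disjointness of coproducts.
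  All of these hold for presheaves of sets.
\end{proof}

Finally we translate Theorem \ref{th:universal} into intensional syntax.
By a \emph{theory} we mean a contextual category $\mathbf{C}$ with unit, $\mathbf{\Sigma}$-, identity and extensional $\mathbf{\Pi}$-types in the sense of \citet{kapulkin-lumsdaine}.
Morphisms of theories preserve all structure strictly.
We write $\Cl \mathbf{C}$ for the localization of $\mathbf{C}$ at its homotopy equivalences, and $\mathbf{C}[\sigma]$ for the theory of contexts that extend a closed type $\sigma$.
We use the following results.
\begin{enumerate}[label={(T\arabic*)}]
  \item
    \label{itm:localization}
    The $\infty$-category $\Cl \mathbf{C}$ is lcc.
    Up to equivalence, its universal diagrams are the images of the empty context, of the substitution squares and of the evaluation diagrams of $\mathbf{\Pi}$-types.
    We have $\Cl(\mathbf{C}[\sigma]) \simeq (\Cl \mathbf{C})_{/\sigma}$.
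    The components of the space of sections of $\Gamma.\tau \rightarrow \Gamma$ in $\Cl \mathbf{C}$ are the terms of $\tau$ modulo propositional equality (\citealp{kapulkin}; \citealp[Sections 7.5 and 7.6]{cisinski}; \citealp[Section 2]{kapulkin-lumsdaine}).
  \item
    \label{itm:semi-model}
    Theories form a left semi-model category in which all objects are fibrant and theories freely generated by types and terms are cofibrant.
    For every $\mathbf{C}$ there is a theory $\mathbf{C}^{\mathrm{Eqv}}$ whose closed types are the span-equivalences between closed types of $\mathbf{C}$, and its two projections to $\mathbf{C}$ are weak equivalences \citep{kapulkin-lumsdaine}.
  \item
    \label{itm:internal-language}
    The functor $\Cl$ exhibits the $\infty$-category of small lcc $\infty$-categories as the localization of the category of theories at the weak equivalences \citep[Theorem 5.33]{petrowitsch}.
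\end{enumerate}
The last reference is a preprint which completes an argument of \citet{nguyen-uemura}.
It assumes sufficiently many inaccessible cardinals, and we make the same assumption for the remainder of this section.

\begin{lemma}
  \label{lem:syntax}
  Let $\mathbf{F}$ be the theory freely generated by one closed type $O$.
  Then the lcc functor $f : \cF \rightarrow \Cl \mathbf{F}$ that classifies $O$ is an equivalence.
\end{lemma}
\begin{proof}
  By \ref{itm:internal-language}, $\cF \simeq \Cl \mathbf{C}$ for some theory $\mathbf{C}$.
  The generator of $\cF$ is represented by a closed type of $\mathbf{C}$, and hence by a morphism $\mathbf{F} \rightarrow \mathbf{C}$.
  This yields an lcc functor $g : \Cl \mathbf{F} \rightarrow \cF$ with $g f \simeq \mathrm{id}$.
  As $\mathbf{F}$ is cofibrant and fibrant, $f g$ is induced by an endomorphism $k$ of $\mathbf{F}$.
  The types $O$ and $k(O)$ are equivalent, so there is a morphism $\mathbf{F} \rightarrow \mathbf{F}^{\mathrm{Eqv}}$ whose projections are the identity and $k$.
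  By two-out-of-three, $k$ is a weak equivalence.
  Thus $g f$ and $f g$ are both equivalences.
\end{proof}

A theory is \emph{r.e.}\@ if its contexts and morphisms are given by r.e.\@ sets of codes modulo r.e.\@ equivalence relations, such that all operations are computable on codes.
Any formal system with an r.e.\@ set of finitary rules yields an r.e.\@ theory, provided that its types, or an r.e.\@ class of its types, support the type formers above.
Universes, higher inductive types and further forms of judgement are all allowed.

\begin{theorem}
  \label{th:syntax}
  There is a closed type $\sigma$ of $\mathbf{F}$ such that $\Cl \mathbf{C}$ embeds into $\Cl(\mathbf{F}[\sigma])$ for every r.e.\@ theory $\mathbf{C}$.
  If $\mathbf{C}' \rightarrow \mathbf{C}$ is a cofibrant replacement, for instance the identity of a theory freely generated by types and terms, then the embedding is induced by a strict morphism $f : \mathbf{C}' \rightarrow \mathbf{F}[\sigma]$.
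  For every type $\Gamma \vdash \tau$ of $\mathbf{C}'$, this morphism induces a bijection between the terms of $\tau$ and the terms of $f(\tau)$ modulo propositional equality.
\end{theorem}
\begin{proof}
  The nerve of $\mathbf{C}$ is r.e., and so is the set of its homotopy equivalences.
  Invert these and mark the diagrams listed in \ref{itm:localization}.
  The models of the resulting r.e.\@ sketch are the functors on $\Cl \mathbf{C}$ that preserve universal diagrams, so $\Cl \mathbf{C}$ is recursively presented.
  By Lemma \ref{lem:syntax}, the object $\sigma$ of Theorem \ref{th:universal} is represented by a closed type, and $\cU \simeq \Cl(\mathbf{F}[\sigma])$.
  This gives the embedding.
  By \ref{itm:internal-language} it corresponds to a morphism in the homotopy category of theories, which by \ref{itm:semi-model} is represented by a strict morphism on $\mathbf{C}'$.
  A fully faithful functor induces equivalences on spaces of sections, so the last claim follows from \ref{itm:localization}.
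\end{proof}

\section{Conclusion}

We have shown that computability is the only obstruction to embedding a finitely generated lcc $\infty$-category into a finite context, and that one context serves for all recursively presented ones.
An infinite tower of coherences can therefore always be replaced by finitely many axioms, provided that it can be enumerated, and the replacement changes no space of terms.

The price is the presence of auxiliary types.
Our embeddings preserve dependent sums, dependent products and identity types, and with them every property expressed in these terms, such as the univalence of a universe.
But the auxiliary types need not lie in the universes of the original theory, and its inductive types are only guaranteed to have their universal properties with respect to the original types.
In particular, we do not define semisimplicial types in homotopy type theory without extending it.
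It would be interesting to know which recursively presented lcc $\infty$-categories with a natural numbers object have a finitely axiomatized conservative extension in which induction holds for the new types as well.

\begin{thebibliography}{99}

\bibitem[Aberl\'e(2026)]{aberle}
C.~Aberl\'e.
Coherence from Cayley: A solution to the coherence problem in homotopy type theory (plus one axiom).
arXiv:2612.38271, 2026.

\bibitem[Annenkov et~al.(2023)]{two-level}
D.~Annenkov, P.~Capriotti, N.~Kraus, and C.~Sattler.
Two-level type theory and applications.
\emph{Mathematical Structures in Computer Science}, 33, 2023.

\bibitem[Bidlingmaier(2020)]{bidlingmaier}
M.~E. Bidlingmaier.
An interpretation of dependent type theory in a model category of locally cartesian closed categories.
arXiv:2007.02900, 2020.

\bibitem[Bidlingmaier(2022)]{bidlingmaier-thesis}
M.~E. Bidlingmaier.
Multiverse models.
Talk in the HoTTEST seminar, January 2022, and PhD thesis, Aarhus University.

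\bibitem[Castellan et~al.(2017)]{undecidability}
S.~Castellan, P.~Clairambault, and P.~Dybjer.
Undecidability of equality in the free locally cartesian closed category (extended version).
\emph{Logical Methods in Computer Science}, 13(4), 2017.

\bibitem[Cherradi(2025)]{cherradi}
E.~M. Cherradi.
Internal languages of locally cartesian closed $(\infty,1)$-categories.
arXiv:2509.03371, 2025.

\bibitem[Cisinski(2019)]{cisinski}
D.-C. Cisinski.
\emph{Higher Categories and Homotopical Algebra}.
Cambridge University Press, 2019.

\bibitem[Craig and Vaught(1958)]{craig-vaught}
W.~Craig and R.~L. Vaught.
Finite axiomatizability using additional predicates.
\emph{Journal of Symbolic Logic}, 23, 1958.

\bibitem[Dugger and Spivak(2011)]{dugger-spivak}
D.~Dugger and D.~I. Spivak.
Mapping spaces in quasi-categories.
\emph{Algebraic \& Geometric Topology}, 11, 2011.

\bibitem[Fiore et~al.(1999)]{fiore-plotkin-turi}
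M.~Fiore, G.~Plotkin, and D.~Turi.
Abstract syntax and variable binding.
In \emph{Logic in Computer Science}, 1999.

\bibitem[Gratzer and Sterling(2020)]{gratzer-sterling}
D.~Gratzer and J.~Sterling.
Syntactic categories for dependent type theory: sketching and adequacy.
arXiv:2012.10783, 2020.

\bibitem[Higman(1961)]{higman}
G.~Higman.
Subgroups of finitely presented groups.
\emph{Proceedings of the Royal Society of London, Series A}, 262, 1961.

\bibitem[Hofmann(1999)]{hofmann}
M.~Hofmann.
Semantical analysis of higher-order abstract syntax.
In \emph{Logic in Computer Science}, 1999.

\bibitem[Kapulkin(2017)]{kapulkin}
K.~Kapulkin.
Locally cartesian closed quasi-categories from type theory.
\emph{Journal of Topology}, 10, 2017.

\bibitem[Kapulkin and Lumsdaine(2018)]{kapulkin-lumsdaine}
K.~Kapulkin and P.~L. Lumsdaine.
The homotopy theory of type theories.
\emph{Advances in Mathematics}, 337, 2018.

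\bibitem[Kleene(1952)]{kleene}
S.~C. Kleene.
Finite axiomatizability of theories in the predicate calculus using additional predicate symbols.
\emph{Memoirs of the American Mathematical Society}, 10:27--68, 1952.

\bibitem[Kolomatskaia and Shulman(2023)]{displayed}
A.~Kolomatskaia and M.~Shulman.
Displayed type theory and semi-simplicial types.
arXiv:2311.18781, 2023.

\bibitem[Lafont(1988)]{lafont}
Y.~Lafont.
\emph{Logiques, cat\'egories et machines}.
PhD thesis, Universit\'e Paris 7, 1988.

\bibitem[Lurie(2009)]{htt}
J.~Lurie.
\emph{Higher Topos Theory}.
Princeton University Press, 2009.

\bibitem[Mazel-Gee(2019)]{mazel-gee}
A.~Mazel-Gee.
The universality of the Rezk nerve.
\emph{Algebraic \& Geometric Topology}, 19, 2019.

\bibitem[Nguyen and Uemura(2025)]{nguyen-uemura}
H.~K. Nguyen and T.~Uemura.
$\infty$-type theories.
\emph{Higher Structures}, 9(1):179--226, 2025.

\bibitem[Petrowitsch(2026)]{petrowitsch}
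M.~Petrowitsch.
Homotopy type theory as the internal language of elementary $\infty$-toposes.
arXiv:2612.10708, 2026.

\bibitem[Riehl and Shulman(2017)]{riehl-shulman}
E.~Riehl and M.~Shulman.
A type theory for synthetic $\infty$-categories.
\emph{Higher Structures}, 1, 2017.

\bibitem[Stevenson(2017)]{stevenson}
D.~Stevenson.
Covariant model structures and simplicial localization.
\emph{North-Western European Journal of Mathematics}, 3, 2017.

\end{thebibliography}

\end{document}
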